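\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{The universal cover of an algebra without multiple arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic zero, every basic connected finite dimensional algebra without multiple arrows has a universal cover. The relations are arbitrary, and oriented cycles are allowed. In characteristic $p$ the same holds if the $(p+2)$-th power of the radical vanishes, or if the algebra is monomial and no non-zero path passes $p$ times through an arrow. Both bounds are optimal. For monomial algebras with multiple arrows we give existence criteria, which settle the case of gentle algebras, and we show that the existence problem is undecidable in general.
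\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field and let $A$ be a basic connected finite dimensional $k$-algebra, with radical $\rr$ and ordinary quiver $Q$. Covering techniques \cite{BG,Ga} study $A$-modules by means of Galois coverings $\C\to A$, where $\C$ is a locally bounded category. Mart\'inez-Villa and de la Pe\~na \cite{MP} attached such a covering, with group $\pi_1(Q,I)$, to each presentation $kQ/I\simeq A$. The outcome depends on the presentation. One therefore asks whether $A$ has a \emph{universal cover}: a connected Galois covering which factors, up to an automorphism of $A$, through every other one.

Beyond the representation-finite case, Le Meur obtained two positive answers. A universal cover exists if $\chr k=0$ and $Q$ has no double bypass \cite{LM1}; this condition excludes, among other things, oriented cycles and multiple arrows. It also exists, in any characteristic, if $A$ is monomial and $Q$ has neither oriented cycles nor multiple arrows \cite{LM2}. In a related setting, where coverings need not be locally bounded, Cibils, Redondo and Solotar \cite{CRS} constructed universal gradings of Schurian generated categories. For general algebras, Briggs and Rubio y Degrassi \cite{BR}, extending \cite{FGM,LM3}, related the additive characters of the groups $\pi_1(Q,I)$ to the maximal tori of $HH^1(A)$.

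Our main result shows that, in characteristic zero, the absence of multiple arrows is enough.

\begin{thm}\label{T1}
Assume that $Q$ has no multiple arrows (loops and oriented cycles are allowed) and that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\chr k=0$;
\item[(b)] $\chr k=p>0$ and $\rr^{p+2}=0$;
\item[(c)] $\chr k=p>0$ and $A$ has a monomial presentation in which every arrow occurs fewer than $p$ times in every non-zero path.
\end{enumerate}
Then there is a presentation $kQ/I_0\simeq A$ whose associated Galois covering is a universal cover of $A$. For every presentation $kQ/I\simeq A$, the identity on walks induces a surjection $\pi_1(Q,I_0)\to\pi_1(Q,I)$. If $A$ is monomial, then $I_0$ may be taken monomial, and the group is $\pi_1(Q)$.
\end{thm}

Case (a) contains the theorems of \cite{LM1}. Cases (a) and (c) contain the theorem of \cite{LM2}, since a path in a quiver without oriented cycles never repeats an arrow.

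With multiple arrows a universal cover may fail to exist. This is shown by a gentle algebra due to Geiss and de la Pe\~na, reproduced in the introduction of \cite{LM2}. Our second result locates the obstruction. It concerns monomial algebras $kQ/I$, with $Q$ arbitrary, which satisfy:
\begin{enumerate}
\item[(M)] either $\chr k=0$, or $\chr k=p$ and every arrow occurs fewer than $p$ times in every path not in $I$.
\end{enumerate}
For parallel arrows, write $\alpha\preceq\beta$ if a path in $I$ remains in $I$ whenever one occurrence of $\alpha$ in it is replaced by $\beta$. By repeatedly separating parallel arrows according to the numbers of non-zero paths through them, one obtains a partition of the arrows, the \emph{stable colouring} (Definition~\ref{colour}). Call one of its classes \emph{exceptional} if it contains two arrows which are incomparable for $\preceq$.

\begin{thm}\label{T2}
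Let $A=kQ/I$ be a connected monomial algebra satisfying {\rm (M)}.
\begin{enumerate}
\item If no class is exceptional, then $A$ has a universal cover.
\item Assume that every exceptional class has two elements, as happens when $Q$ has no three parallel arrows. If $\chr k=2$, then $A$ has a universal cover. If $\chr k\neq2$, then $A$ has one if and only if, for every set $\Sigma$ of exceptional classes, the two arrows of each class in $\Sigma$ are homotopic in $(Q,I_\Sigma)$. Here $I_\Sigma$ is the image of $I$ under the substitution $\alpha\mapsto\alpha+\alpha'$, $\alpha'\mapsto\alpha-\alpha'$, performed for all $\{\alpha,\alpha'\}\in\Sigma$.
\end{enumerate}
Whenever a universal cover exists, the covering with group $\pi_1(Q)$ associated with $I$ is one.
\end{thm}

It follows that a connected gentle algebra has a universal cover unless $\chr k\ne2$ and its quiver is $1\rightrightarrows2\rightrightarrows\cdots\rightrightarrows n$ with $n\geqslant3$ (Corollary~\ref{gentle}). The example of Geiss and de la Pe\~na is the case $n=3$. Our last result shows that the bounds in Theorem~\ref{T1} are optimal, and that no algorithm can test the criterion of Theorem~\ref{T2}.

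\begin{thm}\label{T3}
\begin{enumerate}
\item If $\chr k=p>0$, there is a connected monomial algebra without multiple arrows which has no universal cover, although $\rr^{p+3}=0$ and every arrow occurs at most $p$ times in every non-zero path.
\item If $\chr k\neq2$, no algorithm decides whether a monomial algebra, given by its quiver and relations, has a universal cover. This remains true for quivers with no oriented cycle, no three parallel arrows and no path of length $5$.
\end{enumerate}
\end{thm}

Let us describe the method. We regard Galois coverings as group gradings \cite{Gr,CM}. The proofs in \cite{LM1,LM2} pass from one presentation to another by transvections. We use instead the fact that the degree-preserving part of a derivation is again a derivation, even for a non-abelian group. Given two presentations, we take the logarithm of an automorphism relating them, keep its degree-preserving part, and exponentiate. Doing so alternately for the two gradings brings the presentations together, one power of the radical at a time, and produces a presentation which is homogeneous for both.

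Several ingredients have precedents. Exponentials and logarithms are used in \cite{LM1}. Derivations are related to presentations in \cite{FGM,LM3,BR}, and to orbits of gradings in \cite[Thm.~9.10]{HS}. Substitutions of parallel arrows appear in the study of automorphisms and derivations of monomial algebras \cite{GS,St}. The stable colouring is modelled on colour refinement of graphs. The undecidability result rests on Slofstra's theorem on solution groups \cite{Sl}. Our encoding of these groups was suggested by their realisation as quantum symmetries of graphs \cite{RS,DRS}, and an analogous undecidability theorem for graphs is proved in \cite{DS}.

Section~1 fixes the terminology and translates the problem into one on gradings. Section~2 collects facts on graded operators, which are used in Section~3 to compare presentations. Section~4 proves Theorem~\ref{T1} and the first part of Theorem~\ref{T3}. Section~5 proves Theorem~\ref{T2}, and Section~6 completes the proof of Theorem~\ref{T3}.

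\section{Basic definitions}

\textbf{Presentations.} We fix a complete set $(e_x)_{x\in Q_0}$ of primitive orthogonal idempotents of $A$, and view $A$ as a $k$-category with set of objects $Q_0$. The group of automorphisms fixing every $e_x$ is denoted by $\Aut_0(A)$. Paths are composed from right to left. A \textbf{presentation} is a surjective morphism $\nu\colon kQ\to A$ with admissible kernel and with $\nu(e_x)=e_x$. It amounts to the choice of elements $\nu(\alpha)\in e_y\rr e_x$, one for each arrow $\alpha\colon x\to y$, whose classes form a basis of $\rr/\rr^2$. It is \textbf{monomial} if its kernel is spanned by paths.

\medskip
\textbf{Galois coverings and gradings.} A Galois covering with group $G$ is a functor $F\colon\C\to A$ which identifies $A$ with the quotient of $\C$ by an action of $G$ that is free on objects. As in \cite{LM2}, it is called \textbf{connected} if $\C$ is connected and locally bounded; in particular, distinct objects of $\C$ are not isomorphic. A connected Galois covering $F_0\colon\widehat\C\to A$ with group $\Pi$ is a \textbf{universal cover} if it has the following property. For every connected Galois covering $F\colon\C\to A$ with group $G$, there are $\theta\in\Aut_0(A)$, an exact sequence $1\to N\to\Pi\to G\to1$ and a Galois covering $\Phi\colon\widehat\C\to\C$ with group $N$ such that $F\Phi=\theta F_0$.

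In this text a \textbf{grading} of $A$ by a group $G$ is a decomposition $A=\bigoplus_{g\in G}A_g$ such that
\[
A_gA_h\subseteq A_{gh},\qquad e_x\in A_1\ \text{ for all }x,\qquad A_g\subseteq\rr\ \text{ for }g\neq1 .
\]
The radical and its powers are then homogeneous. The \textbf{smash product} $A\sharp G$ has set of objects $Q_0\times G$, and its space of morphisms from $(x,s)$ to $(y,t)$ is $e_yA_{t^{-1}s}e_x$. The projection $A\sharp G\to A$ is a Galois covering with group $G$. By \cite{CM}, every Galois covering is isomorphic over $A$ to such a projection, for a decomposition satisfying the first two conditions.

The third condition says exactly that $A\sharp G$ is locally bounded. Indeed, an element of $e_xA_ge_x$ outside $\rr$ has an inverse of degree $g^{-1}$, so it is an isomorphism $(x,g)\to(x,1)$. Thus every connected Galois covering comes from a grading. Conversely, for any grading, a connected component of $A\sharp G$ is a connected Galois covering of $A$, whose group is the stabiliser of the component.

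\medskip
\textbf{Weights and fundamental groups.} Let $I$ be an admissible ideal. A \textbf{minimal relation} is a non-zero element of $I$ of which no proper non-empty subsum, in the basis of paths, lies in $I$. The \textbf{homotopy relation} $\sim_I$ is the smallest equivalence relation on walks which is compatible with concatenation, cancels $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$, and identifies paths occurring in the same minimal relation. The classes of closed walks at a vertex $x_0$ form the group $\pi_1(Q,I)$.

A \textbf{weight} is a map $w$ from $Q_1$ to a group. It extends multiplicatively to walks, and it grades $kQ$. Minimal relations span $I$, and homogeneous components are subsums. Hence
\begin{equation}\label{hom}
I\text{ is $w$-homogeneous}\iff w\text{ is constant on the classes of }\sim_I .
\end{equation}
Choose a walk $\gamma_x$ from $x_0$ to each vertex $x$, with $\gamma_{x_0}$ trivial. For $\alpha\colon x\to y$ let $w_I(\alpha)\in\pi_1(Q,I)$ be the class of $\gamma_y^{-1}\alpha\gamma_x$. Two parallel walks have the same weight under $w_I$ if and only if they are homotopic. If $\nu$ is a presentation with kernel $I$, then $w_I$ grades $A$ through $\nu$. The corresponding smash product $F_\nu\colon\C_\nu\to A$ is the connected Galois covering associated with $\nu$ in \cite{MP}.

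A grading is called \textbf{$\nu$-standard} if there is $\theta\in\Aut_0(A)$ such that $\theta\nu(\alpha)$ is homogeneous for every arrow $\alpha$. When $A=kQ/I$ and $\nu$ is the projection, we simply say \textbf{standard}.

\begin{lem}\label{std}
Let $\nu$ be a presentation with kernel $I$.
\begin{enumerate}
\item If every grading is $\nu$-standard, then $F_\nu$ is a universal cover.
\item If $\nu$ is monomial and $A$ has a universal cover, then every grading is $\nu$-standard.
\end{enumerate}
\end{lem}

\begin{proof}
1) Let $F\colon A\sharp G\to A$ be connected, and choose $\theta$ such that each $\theta\nu(\alpha)$ is homogeneous, say of degree $w(\alpha)$. Then $I=\ker\theta\nu$ is $w$-homogeneous. By \eqref{hom}, $w$ induces a morphism $\rho\colon\pi_1(Q,I)\to G$. A path $u$ from $x$ to $y$ satisfies $w(u)=w(\gamma_y)\rho(w_I(u))w(\gamma_x)^{-1}$. Therefore $e_yA_ge_x$ is the direct sum of the images under $\theta$ of the components of $e_yAe_x$ whose $w_I$-degree lies in $\rho^{-1}\bigl(w(\gamma_y)^{-1}g\,w(\gamma_x)\bigr)$.

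So there is a functor $\Phi\colon\C_\nu\to A\sharp G$, given by $(x,s)\mapsto(x,\rho(s)w(\gamma_x)^{-1})$ on objects and by $\theta$ on morphisms, and $F\Phi=\theta F_\nu$. By the above description of $e_yA_ge_x$, no non-zero morphism joins an object in the image of $\Phi$ to an object outside it. Since $A\sharp G$ is connected, $\rho$ is onto. The same description shows that $\Phi$ induces an isomorphism $\C_\nu/\ker\rho\to A\sharp G$.

2) Let $F_0$ be a universal cover, and let $S\subseteq A$ be the set of images of morphisms under $F_0$. This set spans $A$ and is stable under scalars. Write $F_\nu\Phi=\theta F_0$. Since $I$ is monomial, distinct parallel paths are not homotopic, so $F_\nu$ maps each morphism to a scalar multiple of the image of a path. The non-zero paths form a basis of $A$, so the spanning set $\theta(S)$ contains every $\nu(\alpha)$.

Now take any grading, let $F$ be the covering given by a connected component of its smash product, and write $F\Phi'=\theta'F_0$. The elements of $\theta'(S)$ are homogeneous. In particular, so is each $\theta'\theta^{-1}\nu(\alpha)$.
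\end{proof}

\section{Operators on a graded algebra}

\subsection{The graded part of an operator}

Let $M=\bigoplus_{g\in G}M_g$ be a finite dimensional graded vector space, with projections $P_g$. For $f\in\End_k(M)$ set
\[
f^\natural=\sum_gP_gfP_g .
\]
We call $f$ \textbf{graded} if $f=f^\natural$, that is, if $f$ preserves every $M_g$. When the grading comes from a weight $w$, we write $f^w$ and say $w$-graded.

\begin{lem}\label{nat}
\begin{enumerate}
\item If $h$ and $h'$ are graded, then $(hfh')^\natural=hf^\natural h'$.
\item If $f$ maps one homogeneous subspace into another, then so does $f^\natural$. The operation $\natural$ commutes with passing to $f$-stable homogeneous subquotients.
\item $\tr f^\natural=\tr f$ and $\tr(f^\natural h)=\tr(fh^\natural)$ for all $f,h$.
\item If $M$ is a graded algebra and $f$ is a derivation, then $f^\natural$ is a derivation.
\end{enumerate}
\end{lem}

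\begin{proof}
The first three points follow directly from the formula for $f^\natural$. For the last one, let $a\in M_g$ and $b\in M_h$. By cancellation in $G$, the component of degree $gh$ of $f(a)b+af(b)$ is $P_g(f(a))\,b+a\,P_h(f(b))$.
\end{proof}

\subsection{Truncated exponentials and logarithms}\label{trunc}

Let $m\geqslant2$ be an integer such that $(m-1)!$ is invertible in $k$. Let $\Lambda$ be the quotient of $kQ$ by the ideal generated by the paths of length $m+2$, and let $J$ be its radical. For $n\geqslant0$ put
\[
\F^n=\{f\in\End_k(\Lambda)\mid f(J^r)\subseteq J^{r+n}\text{ for all }r\geqslant0\}.
\]
Then $\F^n\F^{n'}\subseteq\F^{n+n'}$ and $\F^{m+2}=0$. Let $U$ be the group of those $u\in\Aut_0(\Lambda)$ with $u-1\in\F^1$. Let $\uu$ be the space of derivations in $\F^1$ which vanish on every $e_x$.

By Lemma~\ref{nat}, for every weight $w$ the map $f\mapsto f^w$ preserves $\uu$ and each $\F^n$. In the basis of paths, this map replaces certain matrix entries by zero and keeps the others. So any two weights $w,w'$ satisfy
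\begin{equation}\label{comm}
(f^w)^{w'}=(f^{w'})^w .
\end{equation}
Finally, define
\[
\Exp X=\sum_{i=0}^{m-1}\frac{X^i}{i!},\qquad \Log u=\sum_{i=1}^{m-1}\frac{(-1)^{i+1}}{i}(u-1)^i .
\]

\begin{lem}\label{exp}
We have $\Exp(\uu)\subseteq U$ and $\Log(U)\subseteq\uu$.
\end{lem}

\begin{proof}
All the operators involved commute with left and right multiplication by the $e_x$. So it suffices to check multiplicativity, respectively the Leibniz rule, on $J\otimes J$. Let $\mu\colon J\otimes J\to\Lambda$ be the product. For $f\in\F^1$ put $s=f\otimes1$ and $t=1\otimes f$. If $i+j\geqslant m$, then $\mu s^it^j$ has image in $J^{m+2}=0$.

If $f\in\uu$, then $f\mu=\mu(s+t)$. If $1+f\in U$, then $f\mu=\mu(s+t+st)$. The lemma now follows from the identities
\[
\Exp(s+t)=\Exp(s)\Exp(t),\qquad \Log(1+s+t+st)=\Log(1+s)+\Log(1+t),
\]
which hold in $\mathbb Z[1/(m-1)!][s,t]/(s,t)^m$ because they hold over $\mathbb Q$.
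\end{proof}

We shall not need $\Exp$ and $\Log$ to be inverse to each other.

\section{Comparison of homogeneous presentations}

In this section $Q$ may have multiple arrows.

\subsection{Ideals which are homogeneous for two weights}

We keep the notation of \S\ref{trunc}. Let $\OO$ be an orbit of $U$ in the set of ideals of $\Lambda$. As $U$ acts trivially on $J^r/J^{r+1}$, the subspace $J^{r+1}+(I\cap J^r)$ does not depend on $I\in\OO$. Choose a set $B$ of paths such that, for each $r$, the elements of $B$ of length $r$ give a basis of $J^r$ modulo this subspace. Then $\Lambda=kB\oplus I$ for every $I\in\OO$, and the projection $\sigma_I$ onto $kB$ along $I$ belongs to $\F^0$. The space $kB$ is homogeneous for every weight $w$. So $\sigma_I$ is $w$-graded whenever $I$ is $w$-homogeneous.

\begin{lem}\label{step}
Let $I,I'\in\OO$ and $n\geqslant1$. Assume that $I$ is $w$-homogeneous and that $\sigma_I\equiv\sigma_{I'}$ modulo $\F^n$. Then there is a $w$-graded $v\in U$ such that
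\[
\sigma_{v(I)}\equiv(\sigma_{I'})^w\pmod{\F^{n+1}}.
\]
\end{lem}

\begin{proof}
Put $\sigma=\sigma_I$, and define
\[
c(f)=\sigma f(1-\sigma),\qquad S=\{f\in\F^1\mid c(f)\in\F^n\}.
\]
Let $u\in U$ and $K=u^{-1}(I)$. The map $\sigma u$ vanishes on $K$, so $\sigma u=\sigma u\sigma_K$. Moreover $\sigma(\sigma_K-\sigma)=\sigma_K-\sigma$. Hence
\[
c(u-1)=c(u)=\sigma u(\sigma_K-\sigma)=\bigl(1+\sigma(u-1)\bigr)(\sigma_K-\sigma).
\]
The factor $1+\sigma(u-1)$ lies in the group $1+\F^1$. We obtain:
\begin{enumerate}
\item[$(i)$] $u-1\in S$ if and only if $\sigma_K-\sigma\in\F^n$, and in this case $c(u-1)\equiv\sigma_K-\sigma$ modulo $\F^{n+1}$.
\end{enumerate}
Next, for $f,h\in S$ we have
\[
c(fh)=\sigma f\,c(h)+c(f)\,h(1-\sigma)\in\F^{n+1}.
\]
In particular $S$ is closed under products, and:
\begin{enumerate}
\item[$(ii)$] if $f\in S$, then $\Log(1+f)$ and $\Exp(f)-1$ lie in $S$, and their images under $c$ are congruent to $c(f)$ modulo $\F^{n+1}$.
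\end{enumerate}

Now choose $u$ with $I'=u^{-1}(I)$, and put $X=\Log u$. By $(i)$, $(ii)$ and Lemma~\ref{exp}, we have $X\in S\cap\uu$ and $c(X)\equiv\sigma_{I'}-\sigma$ modulo $\F^{n+1}$. Since $\sigma$ is $w$-graded, $c(X^w)=c(X)^w$. So $X^w\in S\cap\uu$ and
\[
c(X^w)\equiv(\sigma_{I'})^w-\sigma\pmod{\F^{n+1}}.
\]
The element $v=(\Exp X^w)^{-1}$ of $U$ is $w$-graded. By $(ii)$ and $(i)$, it satisfies $\sigma_{v(I)}-\sigma\equiv c(X^w)$ modulo $\F^{n+1}$.
\end{proof}

\begin{prop}\label{two}
Let $w,w'$ be weights, with values in possibly different groups. Let $I\in\OO$ be $w$-homogeneous and let $I'\in\OO$ be $w'$-homogeneous. Then there are a $w$-graded $u\in U$ and a $w'$-graded $u'\in U$ such that $u(I)=u'(I')$. This ideal is homogeneous for both weights.
\end{prop}

\begin{proof}
We may replace $I$ by its image under a $w$-graded element of $U$, and $I'$ by its image under a $w'$-graded one. By the choice of $B$, we have $\sigma_I\equiv\sigma_{I'}$ modulo $\F^1$. As $\F^{m+2}=0$, it suffices to show that such replacements can turn a congruence modulo $\F^n$ into a congruence modulo $\F^{n+1}$.

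Assume that $\sigma_I\equiv\sigma_{I'}$ modulo $\F^n$. Lemma~\ref{step} provides a replacement $K$ of $I$ with $\sigma_K\equiv(\sigma_{I'})^w$ modulo $\F^{n+1}$. Modulo $\F^n$ we still have $\sigma_K\equiv(\sigma_I)^w=\sigma_I\equiv\sigma_{I'}$. So Lemma~\ref{step} applies to $I'$, $K$ and $w'$. It provides a replacement $K'$ of $I'$ such that, modulo $\F^{n+1}$,
\[
\sigma_{K'}\equiv(\sigma_K)^{w'}\equiv\bigl((\sigma_{I'})^w\bigr)^{w'}=\bigl((\sigma_{I'})^{w'}\bigr)^w=(\sigma_{I'})^w\equiv\sigma_K .
\]
Here we used \eqref{comm} and the fact that $\sigma_{I'}$ is $w'$-graded.
\end{proof}

\subsection{The monomial case}

For monomial algebras, eigenspaces of derivations can be used in place of exponentials. This avoids any bound on the length of paths.

\begin{prop}\label{lift}
Let $A=kQ/I$ be monomial and satisfy {\rm (M)}. A grading of $A$ for which the class of every arrow in $\rr/\rr^2$ is homogeneous is standard.
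\end{prop}

\begin{proof}
Let $G$ be the grading group, and let $g_\beta$ be the degree of the class of the arrow $\beta$. Fix an arrow $\alpha$. Let $\delta$ be the derivation of $A$ which multiplies each path by the number of occurrences of $\alpha$ in it. The maps induced by $\delta$ on $A/\rr$ and on $\rr/\rr^2$ are graded. By Lemma~\ref{nat}, $\delta^\natural$ is a graded derivation which kills the $e_x$, preserves $\rr$, and induces the same two maps as $\delta$.

Decompose each $A_g$ into the generalised eigenspaces of $\delta^\natural$. Since $\delta^\natural$ is a derivation, this refines the grading to a grading by $G\times(k,+)$. The class of $\alpha$ now has degree $(g_\alpha,1)$, and the class of any other arrow $\beta$ has degree $(g_\beta,0)$. So the hypothesis still holds, and we can repeat the construction for each arrow in turn. We end with a refinement, graded by $G\times k^{Q_1}$, in which the class of $\beta$ has degree $(g_\beta,\varepsilon_\beta)$, where $(\varepsilon_\beta)$ is the canonical basis of $k^{Q_1}$.

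Let $\nu(\beta)$ be the component of $\beta$ of that degree. Then $\nu(\beta)\equiv\beta$ modulo $\rr^2$, so $\nu$ is a presentation. For each $n$, the homogeneous elements $\nu(v)$, where $v\notin I$ is a path of length at least $n$, form a basis of $\rr^n$.

Let $u\in I$ be a path of length $n$. Then $\nu(u)$ is a homogeneous element of $\rr^{n+1}$. If it is non-zero, some path $v\notin I$ of length greater than $n$ has the same degree as $u$ in $k^{Q_1}$. Some arrow occurs more often in $v$ than in $u$, and the difference is zero in $k$. Thus $\chr k=p>0$ and this arrow occurs at least $p$ times in $v$, which contradicts (M). So $\nu(I)=0$, and $\nu$ induces an element of $\Aut_0(A)$ which maps the arrows to homogeneous elements.
\end{proof}

\section{Proof of the main theorem and optimality of the bounds}

\begin{proof}[Proof of Theorem~\ref{T1}]
For any grading, each space $e_y(\rr/\rr^2)e_x$ is homogeneous and has dimension at most one. So, in any presentation, the class of every arrow is homogeneous. In case (c), Proposition~\ref{lift} and Lemma~\ref{std} show that the monomial presentation gives a universal cover, and its group $\pi_1(Q)$ surjects onto every $\pi_1(Q,I)$.

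In cases (a) and (b), choose $m\geqslant2$ such that $\rr^{m+2}=0$ and $(m-1)!$ is invertible; in case (b) take $m=p$. Every presentation factors through $\Lambda$, and we identify its kernel with an ideal of $\Lambda$. Fix a presentation $\nu$. The presentations which agree with $\nu$ on arrows modulo $\rr^2$ are the $\nu u$ with $u\in U$. Their kernels form an orbit $\OO$.

Each relation $\sim_I$ with $I\in\OO$ is determined by a set of pairs of paths of length at most $m+1$. So there are finitely many of them. Choose $\nu_0\in\nu U$, with kernel $I_0$, such that $\sim_{I_0}$ is minimal among them for inclusion. Let $I\in\OO$. Proposition~\ref{two} gives $K\in\OO$ which is homogeneous for both $w_{I_0}$ and $w_I$. By \eqref{hom}, $\sim_K$ is contained in $\sim_{I_0}$ and in $\sim_I$. By minimality it equals $\sim_{I_0}$. Thus
\begin{equation}\label{least}
\gamma\sim_{I_0}\gamma'\ \Longrightarrow\ \gamma\sim_I\gamma'\qquad\text{for all }I\in\OO .
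\end{equation}
As $Q$ has no multiple arrows, any presentation belongs to $\nu U$ after a rescaling of the arrows, and rescaling does not change the homotopy relation. This proves the assertion on fundamental groups.

Now consider a grading of $A$. Let $w(\alpha)$ be the degree of the class of $\nu(\alpha)$ in $\rr/\rr^2$, and let $\nu'(\alpha)$ be the component of $\nu(\alpha)$ of that degree. Then $\nu'\in\nu U$, and $I=\ker\nu'$ is $w$-homogeneous. By \eqref{hom} and \eqref{least}, so is $I_0$. Proposition~\ref{two}, applied with $w'=w$, yields a $w$-graded $u\in U$ such that $u(I_0)=I$. The presentation $\nu'u$ maps the arrows to homogeneous elements. Its kernel is $I_0$, so it equals $\theta\nu_0$ for some $\theta\in\Aut_0(A)$.

Hence every grading is $\nu_0$-standard, and $F_{\nu_0}$ is a universal cover by Lemma~\ref{std}. If $A$ is monomial, the two parts of that lemma show that any monomial presentation also gives a universal cover.
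\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}, part 1]
Let $Q$ have vertices $0$ and $i^-,i^+$ for $1\leqslant i\leqslant p$, a loop $x$ at $0$, and arrows $b_i\colon i^-\to0$ and $a_i\colon0\to i^+$. Let $A$ be the quotient of $kQ$ by the relations
\[
x^{p+1},\qquad a_ib_i,\qquad a_ixb_i,\qquad a_{i+1}b_i\qquad(1\leqslant i\leqslant p,\ \ a_{p+1}=a_1).
\]
Then $\rr^{p+3}=0$, and no arrow occurs more than $p$ times in a non-zero path. By Lemma~\ref{std}, it suffices to construct a grading which is not standard.

Let $R=e_0Ae_0=k[x]/(x^{p+1})$, and put
\[
f=1+x,\qquad y=xf^{-1},\qquad a_i'=a_if^{1-i},\qquad b_i'=f^ib_i\qquad(1\leqslant i\leqslant p).
\]
Then $R=k[y]/(y^{p+1})$, $f^{-1}=1-y$ and $f^{-p}=1-y^p$. For $\varphi\in R$ we have $a_j'\varphi b_i'=a_jf^{1+i-j}\varphi b_i$. Hence
\begin{align*}
a_i'\varphi b_i'=0&\iff\varphi\in k+ky,\\
a_{i+1}'\varphi b_i'=0&\iff\varphi\in k\qquad(i<p),\\
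a_1'\varphi b_p'=0&\iff\varphi\in k(1-y^p).
\end{align*}
The other maps $\varphi\mapsto a_j'\varphi b_i'$ are injective, as are $\varphi\mapsto a_i'\varphi$ and $\varphi\mapsto\varphi b_i'$. The three kernels above are homogeneous for the $\mathbb Z/p$-grading of $R$ in which $y$ has degree $1$. So this grading extends to $A$, with all $a_i'$ and $b_i'$ in degree $0$.

Suppose that $\theta\in\Aut_0(A)$ maps the arrows to homogeneous elements. Then $\theta(a_i)=a_i'\varphi_i$ and $\theta(b_i)=\psi_ib_i'$, where $\varphi_i$ and $\psi_i$ are homogeneous units of $R$. They have degree $0$, so $\varphi_i\in k^*(1+\lambda_iy^p)$ and $\psi_i\in k^*(1+\mu_iy^p)$ for some scalars $\lambda_i,\mu_i$. Applying $\theta$ to the relations $a_ib_i$ and $a_{i+1}b_i$ gives
\[
\lambda_i+\mu_i=0\ \ (i\leqslant p),\qquad\lambda_{i+1}+\mu_i=0\ \ (i<p),\qquad\lambda_1+\mu_p=-1 .
\]
So $\sum_i(\lambda_i+\mu_i)$ equals both $0$ and $-1$, a contradiction.
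\end{proof}

\section{Monomial algebras with multiple arrows}

Throughout this section $A=kQ/I$ is monomial and satisfies (M).

\subsection{Linear gradings}

Let $V$ be the $kQ_0$-bimodule spanned by the arrows, so that $kQ$ is the tensor algebra of $V$. A \textbf{linear grading} is a decomposition of $V$ into sub-bimodules, indexed by a group, such that $I$ is homogeneous for the induced grading of $kQ$. It is \textbf{diagonal} if all arrows are homogeneous. Let $L$ be the group of bimodule automorphisms of $V$ whose extension to $kQ$ preserves $I$. It is a subgroup of $\Aut_0(A)$. Two linear gradings are \textbf{equivalent} if an element of $L$ transports one to the other.

\begin{lem}\label{linear}
The algebra $A$ has a universal cover if and only if every linear grading is equivalent to a diagonal one.
\end{lem}

\begin{proof}
Since $I$ is monomial, $A$ is canonically isomorphic to $\bigoplus_n\rr^n/\rr^{n+1}$. Hence every grading of $A$ induces a linear grading on $V\simeq\rr/\rr^2$, and every element of $\Aut_0(A)$ induces an element of $L$. All linear gradings arise in this way. If a grading is standard, the induced linear grading is therefore equivalent to a diagonal one. The converse follows from Proposition~\ref{lift}, after transporting the grading by an element of $L$. Now apply Lemma~\ref{std}.
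\end{proof}

For parallel arrows $\alpha,\beta$, let $e_{\beta\alpha}$ be the endomorphism of $V$ which maps $\alpha$ to $\beta$ and kills the other arrows. The relation $\preceq$ of the introduction is a preorder. So
\[
E=\operatorname{span}\{e_{\beta\alpha}\mid\alpha\preceq\beta\}
\]
is an algebra, and it contains the diagonal operators.

\begin{lem}\label{E}
The units of $E$ belong to $L$. For every linear grading, $E$ is stable under $\natural$. If a linear grading is equivalent to a diagonal one, then its projections $P_g$ lie in $E$.
\end{lem}

\begin{proof}
For a bimodule endomorphism $X$ of $V$, let $X^{(i)}$ be the operator on $V^{\otimes n}$ which applies $X$ to the $i$-th factor. Replacing the $i$-th arrow of a path by distinct arrows gives distinct paths. As $I$ is monomial, it follows that $X\in E$ if and only if $X^{(i)}$ preserves $I\cap V^{\otimes n}$ for all $i\leqslant n$.

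Since $X^{\otimes n}=X^{(1)}\cdots X^{(n)}$, this gives the first assertion. It also shows that $L$ normalises $E$, which gives the third. Finally, $(X^{(i)})^\natural=(X^\natural)^{(i)}$ by cancellation in the grading group, so the second assertion follows from Lemma~\ref{nat}.
\end{proof}

\subsection{The stable colouring}

\begin{definition}\label{colour}
A \textbf{colouring} is a partition of $Q_1$ into classes, each consisting of parallel arrows. Given a sequence $\tau=(C_n,\dots,C_1)$ of classes, an index $i$ and an arrow $\alpha\in C_i$, let $\kappa_{\tau,i}(\alpha)\in k$ be the number of paths $\alpha_n\cdots\alpha_1\notin I$ with $\alpha_i=\alpha$ and $\alpha_j\in C_j$ for all $j$.

Start from the partition into maximal sets of parallel arrows. As long as some function $\kappa_{\tau,i}\colon C_i\to k$ is not constant, split $C_i$ into its level sets. We fix an outcome of this process and call it the \textbf{stable colouring}.
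\end{definition}

\begin{ex}
Let $Q$ have arrows $x,x'\colon1\to2$ and $y,y',y''\colon2\to3$, and let $I=\langle yx,\,y'x',\,y''x'\rangle$. The arrows $x$ and $x'$ are incomparable, but they lie on two and on one non-zero paths of length $2$ respectively. In every characteristic the stable classes are $\{x\}$, $\{x'\}$, $\{y\}$ and $\{y',y''\}$, and none of them is exceptional.
\end{ex}

For a class $C$, let $V_C$ be its linear span.

\begin{prop}\label{normal}
Every linear grading is equivalent to one with the following properties, for each class $C$ of the stable colouring.
\begin{enumerate}
\item The space $V_C$ is homogeneous.
\item If $C$ is not exceptional, its arrows are homogeneous.
\item If $C=\{\alpha,\alpha'\}$ is exceptional, then either $\alpha$ and $\alpha'$ are homogeneous, or $\chr k\neq2$ and $\alpha+\alpha'$, $\alpha-\alpha'$ are homogeneous of distinct degrees. In the latter case $C$ is called \textbf{twisted}.
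\end{enumerate}
\end{prop}

\begin{proof}
Consider a colouring for which all the spaces $V_C$ are homogeneous; the initial colouring is one. Let $E_C\subseteq\End_k(V_C)$ be spanned by the $e_{\beta\alpha}$ with $\alpha\preceq\beta$ in $C$. Let $R_C$ be the nilpotent ideal of $E_C$ spanned by those for which, in addition, $\beta\not\preceq\alpha$. For the trace form on $\End_k(V_C)$, the orthogonal $E_C^\perp$ is spanned by the $e_{\beta\alpha}$ with $\beta\not\preceq\alpha$. So $E_C\cap E_C^\perp=R_C$. By Lemmas~\ref{E} and~\ref{nat}, both $E_C$ and $E_C^\perp$ are stable under $\natural$.

A unit of $E_C$, extended by the identity on the other arrows, belongs to $L$. We only use equivalences of this kind. They do not affect the grading on the other classes.

1) It suffices to treat one splitting step. Let $C=C_i$, and let $D\in E_C$ be the diagonal operator with entries $\kappa_{\tau,i}(\alpha)$. Let $M$ be the quotient of $V_{C_n}\otimes\cdots\otimes V_{C_1}\subseteq kQ$ by its intersection with $I$. This is a graded space, with a basis formed by the paths counted in Definition~\ref{colour}. For $X\in E_C$, the operator $X^{(i)}$ acts on $M$ with trace $\tr(DX)$. Its graded part $(X^\natural)^{(i)}$ has the same trace. Therefore
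\[
\tr(DX)=\tr(DX^\natural)=\tr(D^\natural X)\qquad\text{for all }X\in E_C,
\]
and so $D^\natural-D\in E_C\cap E_C^\perp=R_C$.

Let $\varepsilon_\lambda$ and $\varepsilon'_\lambda$ be the projections onto the generalised eigenspaces of $D$ and $D^\natural$ for $\lambda\in k$. They are the values of one polynomial at $D$ and at $D^\natural$, so they are congruent modulo $R_C$. Hence $u=\sum_\lambda\varepsilon'_\lambda\varepsilon_\lambda$ lies in $1+R_C$, and $u\varepsilon_\lambda=\varepsilon_\lambda'u$. The images of the $\varepsilon'_\lambda$ are homogeneous, because $D^\natural$ is graded. After transport by $u^{-1}$, the eigenspaces of $D$ are homogeneous. These are the spans of the new classes.

2) Here $\preceq$ is total on $C$. So $E_C^\perp=R_C$, and $E_C$ is the algebra of all endomorphisms preserving the flag formed by the spaces $\operatorname{span}\{\beta\in C\mid\alpha\preceq\beta\}$. Let $P_g$ be a projection of the grading of $V_C$. For $Y\in R_C$, the operator $Y^\natural\in R_C$ is nilpotent and commutes with $P_g$. Hence $\tr(P_gY)=\tr(P_gY^\natural)=0$. It follows that $P_g\in R_C^\perp=E_C$. The flag is therefore homogeneous, and admits an adapted homogeneous basis. Some unit of $E_C$ carries this basis to the arrows.

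3) Here $E_C$ consists of the diagonal operators. We may assume that $V_C$ is the sum of two lines of distinct degrees, with projections $P$ and $1-P$. The operator $(e_{\alpha\alpha})^\natural$ is diagonal, has trace $1$, and lies in $k+kP$. If it is not scalar, then $P$ is diagonal, and the arrows are homogeneous.

Otherwise $\chr k\neq2$ and $(e_{\alpha\alpha})^\natural=\frac12$. Then $\tr(Pe_{\alpha\alpha})=\tr\bigl(P(e_{\alpha\alpha})^\natural\bigr)=\frac12$. So the involution $2P-1$ has zero diagonal, and its eigenvectors are $\alpha\pm\mu\alpha'$ for some $\mu\in k^*$. It remains to rescale $\alpha'$.
\end{proof}

\subsection{Existence of the universal cover}

\begin{proof}[Proof of Theorem~\ref{T2}]
The last assertion is Lemma~\ref{std}. Part 1, and part 2 in characteristic $2$, follow from Proposition~\ref{normal} and Lemma~\ref{linear}.

Let $\chr k\neq2$, and let $h_\Sigma$ be the automorphism of $kQ$ which defines $I_\Sigma$. Its square only rescales arrows, so $h_\Sigma(I_\Sigma)=I$.

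Assume that $A$ has no universal cover. Then some linear grading as in Proposition~\ref{normal} has a non-empty set $\Sigma$ of twisted classes. For every arrow $\beta$ the element $h_\Sigma(\beta)$ is homogeneous; let $w(\beta)$ be its degree. The ideal $I_\Sigma=h_\Sigma^{-1}(I)$ is $w$-homogeneous, and $w(\alpha)\neq w(\alpha')$ for $\{\alpha,\alpha'\}\in\Sigma$. By \eqref{hom}, $\alpha$ and $\alpha'$ are not homotopic in $(Q,I_\Sigma)$.

Conversely, assume that $\alpha\not\sim_{I_\Sigma}\alpha'$ for some $\Sigma$ and some $\{\alpha,\alpha'\}\in\Sigma$. Transport by $h_\Sigma$ the grading defined by $w_{I_\Sigma}$. This gives a linear grading in which $\alpha+\alpha'$ and $\alpha-\alpha'$ are homogeneous of distinct degrees. One of its projections maps $\alpha$ to $\frac12(\alpha+\alpha')$, and so does not lie in $E$. By Lemmas~\ref{E} and~\ref{linear}, $A$ has no universal cover.
\end{proof}

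Recall that a finite dimensional algebra $kQ/I$ is \textbf{gentle} if the following conditions and their duals hold. The ideal $I$ is generated by paths of length $2$. At most two arrows start at each vertex. For each arrow $\alpha$, at most one path $\beta\alpha$ of length $2$ lies in $I$, and at most one lies outside $I$.

\begin{cor}\label{gentle}
A connected gentle algebra fails to have a universal cover if and only if $\chr k\neq2$ and its quiver is $1\rightrightarrows2\rightrightarrows\cdots\rightrightarrows n$ with $n\geqslant3$.
\end{cor}

\begin{proof}
If a path $\alpha u\alpha$ were non-zero, all powers of $u\alpha$ would be non-zero, because the relations are quadratic. So (M) holds in every characteristic. Stable classes have at most two elements. If they are all singletons, Theorem~\ref{T2} gives a universal cover.

Assume that $C=\{\alpha,\alpha'\}$ is a stable class of two arrows $x\to y$. Let $\beta$ be an arrow starting at $y$, and let $C'$ be its class. Exactly one of $\beta\alpha$, $\beta\alpha'$ is non-zero, say $\beta\alpha$. Then $\kappa_{(C',C),1}(\alpha')=\kappa_{(C',C),1}(\alpha)=1$. So $C'$ contains an arrow $\beta'$ with $\beta'\alpha'\notin I$, and $\beta'\ne\beta$. Thus the arrows starting at $y$, if there are any, form a class with two elements. The dual statement holds at $x$.

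By connectedness, $Q$ is obtained by doubling the arrows of a linearly oriented line or of an oriented cycle. In the second case every non-zero path would extend to a longer one, which is impossible. So $Q$ is $1\rightrightarrows\cdots\rightrightarrows n$. If $n=2$, then $I=0$ and no class is exceptional. If $\chr k=2$, part 2 of Theorem~\ref{T2} applies.

Conversely, assume that $Q$ is this quiver, with $n\geqslant3$ and $\chr k\ne2$. The arrows can be labelled so that $I$ is generated by the paths $\alpha_{i+1}\alpha_i'$ and $\alpha_{i+1}'\alpha_i$. The involution exchanging $\alpha_i$ and $\alpha_i'$ for all $i$ lies in $L$, and its eigenspaces form a linear $\mathbb Z/2$-grading. One of the projections maps $\alpha_1$ to $\frac12(\alpha_1+\alpha_1')$, whereas $\alpha_1\not\preceq\alpha_1'$. By Lemmas~\ref{E} and~\ref{linear}, there is no universal cover.
\end{proof}

\section{Undecidability of the existence of a universal cover}

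\subsection{Systems of involutions}

The \textbf{solution group} $\Gamma$ of a finite linear system over $\mathbb Z/2$ has one generator for each variable, and a central generator $\zeta$. All generators have square $1$. The generators occurring in one equation commute, and their product is $\zeta^b$, where $b$ is the right-hand side of the equation. We use the following theorem of Slofstra \cite[Cor.~3.3, together with Thm.~2.3]{Sl}: \emph{no algorithm decides, given the linear system, whether $\zeta=1$ in $\Gamma$.}

By a \textbf{system} we mean a finite set $X$, a set $T$ of triples of pairwise distinct elements of $X$, a subset $Y\subseteq X$ and an element $j\in X$. A \textbf{solution} is a family $(t_x)_{x\in X}$ in some group such that
\[
t_x^2=1\ \ (x\in X),\qquad t_x=t_yt_z\ \ ((x,y,z)\in T),\qquad t_y\text{ is conjugate to }t_j\ \ (y\in Y).
\]
Note that $t_x,t_y,t_z$ commute whenever $(x,y,z)\in T$.

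\begin{lem}\label{system}
From a linear system one can compute a system with the following properties. If $\zeta=1$, every solution has $t_x=1$ for all $x$. If $\zeta\neq1$, some solution has $t_j\neq1$.
\end{lem}

\begin{proof}
Start with one letter for each generator of $\Gamma$, the letter $j$ corresponding to $\zeta$. The commutation of $t_y$ and $t_z$ is expressed by a new letter $x$ and the triple $(x,y,z)$. A product of commuting generators is built up using new letters for the partial products, and an equation $t_x=1$ is expressed by $(x,x,x)$. Finally, each repeated occurrence of a letter $x$ in a triple is replaced by a new letter $x'$, and we add the triples $(x,u,v)$ and $(x',u,v)$, with $u,v$ new. These force $t_{x'}=t_x$, and are satisfied by $t_u=1$, $t_v=t_{x'}=t_x$.

Let $X_1$ be the resulting set of letters. Every family of elements of square $1$ satisfying these triples defines a morphism from $\Gamma$, and every morphism from $\Gamma$ arises in this way. Now add a letter $s$ and, for each $x\in X_1$, a letter $\bar x$ and the triple $(x,\bar x,s)$. Let $Y$ consist of $s$ and of the $\bar x$.

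If $\zeta=1$, any solution has $t_j=1$. Hence $t_y=1$ for $y\in Y$, and $t_x=t_{\bar x}t_s=1$ for $x\in X_1$. If $\zeta\neq1$, take a family $(t_x)_{x\in X_1}$ corresponding to the identity of $\Gamma$. In $\Gamma\times\mathbb Z/2$, let $t_s$ generate the second factor, and put $t_{\bar x}=t_xt_s$. Then $t_j$ and all the $t_y$ with $y\in Y$ have order exactly $2$. They become conjugate in an iterated HNN extension, in which $\Gamma\times\mathbb Z/2$ embeds.
\end{proof}

\subsection{The algebra of a system}

Given a system, let $Q$ be the following quiver. It has two vertices $0$ and $1$, joined by an arrow $c\colon0\to1$, and in addition:
\begin{itemize}
\item for $x\in X$, vertices $x^-,x^+$ and double arrows $a_x\colon x^-\rightrightarrows0$ and $b_x\colon1\rightrightarrows x^+$;
\item for $y\in Y$, a path $d_y$ of length $2$ from $0$ to $1$, through a new vertex;
\item for $\rho\in T$, a vertex $\rho$, a double arrow $m_\rho\colon0\rightrightarrows\rho$ and an arrow $n_\rho\colon\rho\to1$.
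\end{itemize}
A double arrow $a$ consists of two arrows $a^0,a^1$. Consider the following \textbf{patterns}:
\begin{align}
&\underline{b_x}\,c\,\underline{a_x}&&(x\in X),\label{p1}\\
&\underline{b_y}\,d_y\,\underline{a_j}&&(y\in Y),\label{p2}\\
&\underline{b_x}\,n_\rho\,m_\rho\,\underline{a_x},\qquad
\underline{b_x}\,n_\rho\,\underline{m_\rho}\;\underline{a_z},\qquad
b_y\,n_\rho\,\underline{m_\rho}\;\underline{a_y}&&(\rho=(x,y,z)\in T).\label{p3}
\end{align}
Choosing an exponent $0$ or $1$ for each double arrow of a pattern gives a path. Call this path \textbf{odd} if the exponents of the underlined letters have odd sum. Let $I$ be the span of all odd paths. These paths run from a source to a sink, so $I$ is a monomial admissible ideal. Distinct patterns have no path in common, because the entries of each triple are distinct.

The quiver $Q$ is connected, and has no oriented cycle, no three parallel arrows and no path of length $5$. In particular $A=kQ/I$ satisfies (M). Every pattern has at least two underlined letters. So the two arrows of a double arrow lie on equally many odd paths of each pattern, and no class is split in Definition~\ref{colour}. Moreover, every double arrow is underlined in some pattern, so its two arrows are incomparable. The exceptional classes are thus exactly the double arrows.

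\begin{proof}[Proof of Theorem~\ref{T3}, part 2]
Take the system given by Lemma~\ref{system}. By Slofstra's theorem, it suffices to show that $A$ has a universal cover if and only if $\zeta=1$.

Consider a grading of the bimodule $V$ in which the single arrows are homogeneous and, for each double arrow $a$, one of the bases $(a^0,a^1)$ and $(a^0+a^1,a^0-a^1)$ is homogeneous. Let $Z_a$ be the involution $a^0\mapsto a^0$, $a^1\mapsto-a^1$. It permutes each of these bases up to sign. For a given pattern, let $Z$ be the involution of the span of its paths which applies $Z_a$ at every underlined letter. The odd paths span the $(-1)$-eigenspace of $Z$, and $Z$ permutes a homogeneous basis up to sign.

If $Z$ is graded, this eigenspace is homogeneous. If not, some basis vector $v$ has a degree different from that of $Zv$. Then $v-Zv$ lies in the eigenspace, while its homogeneous component $v$ does not. Since the spans of the patterns are homogeneous and linearly independent, we conclude:
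\begin{enumerate}
\item[$(\star)$] $I$ is homogeneous if and only if $Z$ is graded for every pattern.
\end{enumerate}

Assume that $\zeta=1$, and take a linear grading as in Proposition~\ref{normal}. For each double arrow $a$, choose a vector $v$ of its homogeneous basis, and let $[a]$ and $[a]'$ be the degrees of $v$ and $Z_av$. They differ exactly when $a$ is twisted. Write $[c]$, $[d_y]$, $[n_\rho]$ for the degrees of $c$, $d_y$, $n_\rho$, and put
\[
t_x=[a_x]'[a_x]^{-1},\qquad r_x=[b_x]^{-1}[b_x]',\qquad q_\rho=[m_\rho]^{-1}[m_\rho]',\qquad h_\rho=[n_\rho][m_\rho].
\]
By $(\star)$, a product of degrees along a pattern does not change when $[a]$ and $[a]'$ are exchanged at all underlined letters. After cancelling the outer factors, \eqref{p1} gives
\[
r_x[c]=[c]t_x,\qquad r_x[c]t_x=[c].
\]
So $t_x^2=1$, and $r_x$ is conjugate to $t_x$. Next, \eqref{p2} gives $r_y[d_y]=[d_y]t_j$, so $t_y$ is conjugate to $t_j$ for $y\in Y$. Finally, the three patterns \eqref{p3} give
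\[
r_xh_\rho=h_\rho t_x,\qquad r_xh_\rho=h_\rho q_\rho t_z,\qquad h_\rho q_\rho=h_\rho t_y,
\]
whence $t_x=t_yt_z$. Thus $(t_x)$ is a solution. By Lemma~\ref{system}, all the $t_x$ are trivial, and hence so are all the $r_x$ and $q_\rho$. No double arrow is twisted, so the grading is diagonal. By Lemma~\ref{linear}, $A$ has a universal cover.

Assume now that $\zeta\neq1$. Take a solution with $t_j\neq1$, and write $t_y=g_yt_jg_y^{-1}$ for $y\in Y$. For every double arrow $a$, give $a^0+a^1$ the degree $1$. Give $a_x^0-a_x^1$ and $b_x^0-b_x^1$ the degree $t_x$. For $\rho=(x,y,z)$, give $m_\rho^0-m_\rho^1$ the degree $t_y$. Give one arrow of $d_y$ the degree $g_y$, and all other single arrows the degree $1$. In the five kinds of patterns, the basis vectors then have degrees
\[
t_x^{\varepsilon+\varepsilon'},\qquad g_yt_j^{\varepsilon+\varepsilon'},\qquad t_x^{\varepsilon+\varepsilon''}t_y^{\varepsilon'},\qquad t_x^{\varepsilon}t_y^{\varepsilon'}t_z^{\varepsilon''},\qquad t_y^{\varepsilon+\varepsilon'+\varepsilon''},
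\]
where $\varepsilon,\varepsilon',\varepsilon''\in\mathbb Z/2$ record the signs chosen at the double arrows, from left to right. Each of these degrees is unchanged when $1$ is added to the exponents of the underlined letters. By $(\star)$, we have defined a linear grading. As $t_j\neq1$, its projection $P_1$ maps $a_j^0$ to $\frac12(a_j^0+a_j^1)$, and so does not lie in $E$. By Lemmas~\ref{E} and~\ref{linear}, $A$ has no universal cover.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} K. Bongartz and P. Gabriel, Covering spaces in representation-theory, \emph{Invent. Math.} 65 (1982), 331--378.

\bibitem{BR} B. Briggs and L. Rubio y Degrassi, Maximal tori in $HH^1$ and the fundamental group, \emph{Int. Math. Res. Not.} 2023, no.~7, 5538--5568.

\bibitem{CM} C. Cibils and E. N. Marcos, Skew category, Galois covering and smash product of a $k$-category, \emph{Proc. Amer. Math. Soc.} 134 (2006), 39--50.

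\bibitem{CRS} C. Cibils, M. J. Redondo and A. Solotar, On universal gradings, versal gradings and Schurian generated categories, \emph{J. Noncommut. Geom.} 8 (2014), 1101--1122.

\bibitem{DRS} J. van Dobben de Bruyn, D. E. Roberson and S. Schmidt, Asymmetric graphs with quantum symmetry, arXiv:2311.04889.

\bibitem{DS} J. van Dobben de Bruyn and W. Slofstra, An Adian--Rabin theorem for quantum automorphism groups of graphs, arXiv:2610.40590.

\bibitem{FGM} D. R. Farkas, E. L. Green and E. N. Marcos, Diagonalizable derivations of finite-dimensional algebras II, \emph{Pacific J. Math.} 196 (2000), 341--351.

\bibitem{Ga} P. Gabriel, The universal cover of a representation-finite algebra, in \emph{Representations of algebras (Puebla, 1980)}, Lecture Notes in Math. 903, Springer, 1981, 68--105.

\bibitem{Gr} E. L. Green, Graphs with relations, coverings and group-graded algebras, \emph{Trans. Amer. Math. Soc.} 279 (1983), 297--310.

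\bibitem{GS} F. Guil-Asensio and M. Saor\'in, The automorphism group and the Picard group of a monomial algebra, \emph{Comm. Algebra} 27 (1999), 857--887.

\bibitem{HS} F. de Mattos Chafik Hindi and W. Sch\"utzer, A classification of group gradings on incidence algebras over commutative rings, arXiv:2609.21184.

\bibitem{LM1} P. Le Meur, The universal cover of an algebra without double bypass, \emph{J. Algebra} 312 (2007), 330--353; arXiv:math/0507513.

\bibitem{LM2} P. Le Meur, The universal cover of a monomial triangular algebra without multiple arrows, arXiv:math/0701282.

\bibitem{LM3} P. Le Meur, On maximal diagonalizable Lie subalgebras of the first Hochschild cohomology, arXiv:math/0701283.

\bibitem{MP} R. Mart\'inez-Villa and J. A. de la Pe\~na, The universal cover of a quiver with relations, \emph{J. Pure Appl. Algebra} 30 (1983), 277--292.

\bibitem{RS} D. E. Roberson and S. Schmidt, Solution group representations as quantum symmetries of graphs, arXiv:2111.12362.

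\bibitem{Sl} W. Slofstra, Tsirelson's problem and an embedding theorem for groups arising from non-local games, \emph{J. Amer. Math. Soc.} 33 (2020), 1--56; arXiv:1606.03140.

\bibitem{St} C. Strametz, The Lie algebra structure on the first Hochschild cohomology group of a monomial algebra, arXiv:math/0111060.

\end{thebibliography}

\end{document}
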